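\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tCP}{\widetilde{\CP^2}}
\newcommand{\tomega}{\widetilde{\omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\AGL}{AGL}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\begin{document}

\title[A direct count of maximal tori]{A direct count of the maximal tori
acting on a Hirzebruch surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Karshon's formula for the number of conjugacy classes of
maximal tori in the Hamiltonian groups of $S^2\times S^2$ and of the one
point blow-up of $\CP^2$, without the classification of Hamiltonian
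circle actions on four-manifolds.
\end{abstract}

\maketitle

Let $(M,\omega)$ be a closed connected symplectic manifold, let
$\Symp(M,\omega)$ be its symplectomorphism group, and let
$\Ham(M,\omega)$ be the subgroup of Hamiltonian diffeomorphisms. We write
$S^1=\R/\Z$ and take all actions on $M$ to be smooth and effective. By a
\emph{torus} in $\Ham(M,\omega)$ we mean the image of a Hamiltonian action
of $(S^1)^k$; it is \emph{maximal} if no larger torus contains it. One
always has $k\le\frac12\dim M$, and the action is \emph{toric} when
equality holds.

This note gives new proofs of two theorems of Karshon \cite{K2}. The first
rules out maximal tori of dimension one.

\begin{Theorem}\label{extends}
If $\dim M=4$, $H^1(M;\R)=0$, and $\dim H^2(M;\R)\le 3$, then each
Hamiltonian circle action on $(M,\omega)$ is the restriction of a toric
action.
\end{Theorem}

Denote by $\omega_{a,b}$ the product form on $S^2\times S^2$ whose factors
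have areas $a$ and $b$. Denote by $\tCP$ the one point blow-up of $\CP^2$,
and by $\tomega_{l,e}$ the standard form on it that gives area $l$ to a
line and area $e$ to the exceptional divisor.\footnote{The choice of a
form with these areas is immaterial, by \cite{Mc2}.}

\begin{Theorem}\label{max}
Up to conjugation, the group $\Ham(S^2\times S^2,\omega_{a,b})$, where
$a\ge b>0$, has exactly $\lceil a/b\rceil$ maximal tori, and the group
$\Ham(\tCP,\tomega_{l,e})$, where $l>e>0$, has exactly
$\lceil e/(l-e)\rceil$. The numbers are the same whether one conjugates
by $\Ham$ or by $\Symp$.
\end{Theorem}

\begin{Remark}
The proof in \cite{K2} is brief because it quotes three results of the
memoir \cite{K1}: the uniqueness theorem for labeled graphs (Theorem~4.1),
the extension theorem for isolated fixed points (Theorem~5.1), and a
general extension criterion (Proposition~5.21). The later account in
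\cite{KKP} quotes \cite{K2} at the corresponding steps. We use none of
these results, and we never have to show that two circle actions are
isomorphic.

Two observations replace them. First, to enlarge a circle to a torus it
is enough to do so \emph{smoothly}, preserving the moment map, because
the symplectic form can then be averaged. A smooth torus is easily
carried from the minimum of the moment map to the maximum. Second, the
symplectomorphisms between Hirzebruch surfaces that the count requires
are given by one explicit Hamiltonian flow.
\end{Remark}

\begin{Remark}
The argument of \cite{K2} classifies the tori up to conjugation by
$\Symp$. To pass to $\Ham$ one must know the components of $\Symp$;
compare \cite{Pi}. We take this information from \cite{Gr,AM}, and use it
only in the last paragraph of the proof of Theorem~\ref{max}.
\end{Remark}

Until Theorem~\ref{extends} is proved, $M$ is a four-manifold with
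$H^1(M;\R)=0$, and $S^1$ acts on it with generating vector field $\xi$ and
moment map $\Phi$. We use the following textbook consequences of the local
normal form and Morse--Bott theory; see \cite{Au} and \cite[\S32]{GS}.

Around an isolated fixed point there are coordinates $(z,w)\in\C^2$ in
which the circle acts linearly, with non-zero integer weights
$\alpha,\beta$, and $\Phi=\mathrm{const}+\pi(\alpha|z|^2+\beta|w|^2)$.
Around a fixed surface, the circle acts by scalars on a Hermitian line
bundle, and $\Phi=\mathrm{const}\pm|v|^2$. The function $\Phi$ is a
perfect Morse--Bott function with connected levels. Apart from its minimum
and maximum, its critical points are isolated and have index two; these
are the \emph{interior} fixed points. Perfection implies that the fixed
surfaces are spheres, and that
\begin{equation}\label{betti}
\dim H^2(M;\R)=\#\{\text{interior fixed points}\}
+\#\{\text{fixed surfaces}\}.
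\end{equation}
Finally, the points with stabilizer $\Z_k$, for $k\ge2$, form
\emph{$\Z_k$-spheres} with their poles removed. Such a sphere meets each
level in at most one orbit, and it joins two isolated fixed points,
having weight $k$ at the lower and $-k$ at the upper. Each weight $\pm k$
belongs to exactly one such sphere.

An \emph{extension} on a connected invariant submanifold of $M$ is a
two dimensional torus of diffeomorphisms of that submanifold which
contains the given circle and preserves $\Phi$. It need not preserve
$\omega$.

\begin{Lemma}\label{average}
If there is an extension on $M$, then the circle action is the
restriction of a toric action.
\end{Lemma}

\begin{proof}
Let $T$ be the extension. For $g\in T$, the form $\omega_g=g^*\omega$ is
symplectic and $S^1$-invariant, and it has the same cohomology class,
orientation, and moment map as $\omega$. So, for $g,h\in T$, the vector
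field $\xi$ lies in the kernel of $\omega_g-\omega_h$. Hence the four-form
$(\omega_g-\omega_h)^2$ vanishes where $\xi\ne0$, and by continuity
everywhere. That is,
\[
2\,\omega_g\wedge\omega_h=\omega_g^2+\omega_h^2>0 .
\]
Therefore the average of the $\omega_g$ with respect to any probability
measure on $T$ is symplectic. In particular, if $\bar\omega$ is the Haar
average, the forms $(1-s)\omega+s\bar\omega$, $0\le s\le 1$, are
symplectic, $S^1$-invariant, and cohomologous. Moser's method gives an
$S^1$-equivariant diffeomorphism $\psi$ with $\psi^*\bar\omega=\omega$.
The torus $\psi^{-1}T\psi$ contains the circle and preserves $\omega$. Its
action is Hamiltonian because $H^1(M;\R)=0$.
\end{proof}

Let $P$ be a regular level of $\Phi$. Let $T$ be an extension on $P$ that
has a one dimensional orbit; we call such an orbit a \emph{core}.
Stabilizers in $T$ act faithfully on slices and preserve their
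orientations. So two dimensional orbits are free, and the stabilizer of a
core is the group $\SO(2)$ of rotations of its slice. It follows that
$P/T$ is a closed interval, that there are exactly two cores, and that
their complement is $T\times(0,1)$. The cores are $S^1$-orbits, and every
non-free $S^1$-orbit in $P$ is a core. Two extensions on $P$ are
\emph{isotopic} if they are conjugate by a diffeomorphism that is
$S^1$-equivariantly isotopic to the identity.

\begin{Lemma}\label{level}
Let $T$ be an extension on $P$ that has cores.
\begin{enumerate}
\item[(a)] Let $\mathcal C$ be a set of at most two $S^1$-orbits in $P$
that includes all the non-free ones. For some of the orbits
$C\in\mathcal C$, let $T_C$ be an extension, on a neighborhood of $C$ in
$P$, that preserves $C$. Then $T$ is isotopic to an extension that agrees
with each $T_C$ near $C$.
\item[(b)] Every extension $T'$ on $P$ that has cores is isotopic to $T$.
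\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The free $S^1$-orbits form a connected surface, and compactly
supported isotopies of this surface lift to $P$ by means of a connection.
So we may move the cores of $T$ until they include the members of
$\mathcal C$. Near $C$, each of $T$ and $T_C$ is then generated by $S^1$
and the rotations of the fibers of an invariant tubular neighborhood of
$C$. Invariant tubular neighborhoods are unique, up to an equivariant
ambient isotopy and a fiberwise isometry
\cite[Theorems VI.2.6 and VI.3.1]{Br}. A fiberwise isometry conjugates one
group of rotations to the other, which proves (a).

(b) By (a), we may assume that $T$ and $T'$ have the same cores and agree
near them. Let $P^\circ$ be the complement of the cores. The agreement near
either core gives an isomorphism $T\to T'$ that is the identity on $S^1$.
These two isomorphisms are equal, since both are compatible with the
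isomorphisms $H_1(T)\cong H_1(P^\circ)\cong H_1(T')$ induced by orbit maps.
Thus $P^\circ$ has two structures of a principal $T$-bundle over an open
interval, and they coincide near the ends. Choose sections
$c,c'\colon(0,1)\to P^\circ$ of the two bundles that coincide near the
ends. The map $t\cdot c(r)\mapsto t\cdot' c'(r)$ extends to an
$S^1$-equivariant diffeomorphism $f$ of $P$ that is the identity near the
cores and conjugates $T$ to $T'$.

Write $P^\circ=T\times(0,1)=S^1\times A$, where $S^1$ is the given circle
and $A=S^1\times(0,1)$. Then
\[
f(\theta,q)=(\theta+g(q),h(q)),
\]
where the map $g\colon A\to S^1$ and the diffeomorphism $h$ of $A$ are
compactly supported. Keeping supports compact, we can homotope $g$ to a
function of $r\in(0,1)$ alone, and we can isotope $h$ to a power of the
standard Dehn twist, because this twist generates the mapping class group
of the annulus \cite[Proposition~2.4]{FM}. So $f$ is $S^1$-equivariantly
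isotopic to a map $d(t,r)=(t+\gamma(r),r)$, where $\gamma$ is a loop in
$T$. Since $d$ commutes with $T$, the map $fd^{-1}$ also conjugates $T$ to
$T'$, and it is $S^1$-equivariantly isotopic to the identity.
\end{proof}

\begin{Lemma}\label{climb}
Suppose that no non-extremal level of $\Phi$ contains more than two
non-free orbits, fixed points included. Then there is an extension on $M$.
\end{Lemma}

\begin{proof}
Near each component of the fixed point set there is a \emph{model}
extension. At an isolated point it rotates $z$ and $w$ separately. At a
fixed sphere it is generated by $S^1$ and a unitary lift of the rotations
of the sphere about an axis. In both cases it has cores in the nearby
regular levels. Choose an $S^1$-invariant metric on $M$ that is invariant
under the models near the fixed points, and is Euclidean in the
coordinates $(z,w)$. Fix a small $\eps>0$.

For each non-maximal critical value $c$ we construct an extension on
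$\{\Phi\le c+\eps\}$ which has cores in the top level and preserves the
gradient lines of $\Phi$ near that level. When $c$ is the minimum, we take
the model. Suppose that such an extension is given for $c$. Let $c'$ be
the next critical value, and let $P=\Phi^{-1}(c'-\eps)$.

The gradient lines identify the region $c<\Phi<c'$ with $P\times(c,c')$.
Near the level $c+\eps$ our torus acts through an extension $T$ on $P$.
Let $T'=\varphi_1T\varphi_1^{-1}$ be isotopic to $T$, by an isotopy
$\varphi_s$. Let $\chi\colon\R\to[0,1]$ be a smooth function that is $0$
below $c+\eps$ and $1$ above $c'-2\eps$. We continue the extension by
letting $t\in T$ act on $P\times\{u\}$ as
$\varphi_{\chi(u)}\,t\,\varphi_{\chi(u)}^{-1}$. In this way we can arrive
at the level $P$ with any $T'$ that is isotopic to $T$, preserving the
gradient lines near $P$.

If $c'$ is the maximum, Lemma~\ref{level}(b) allows us to take for $T'$
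the restriction of the model at the maximum. This model then completes the
extension to all of $M$.

Otherwise, near each fixed point $p$ in the level $c'$ we have
$\Phi=c'+\pi(\beta|w|^2-\alpha|z|^2)$ with $\alpha,\beta>0$. The gradient
lines that rise to $p$ meet $P$ in the orbit $C_p=P\cap\{w=0\}$. Let
$\mathcal C$ consist of the orbits $C_p$ and the non-free orbits in $P$.
The gradient flow takes distinct members of $\mathcal C$ to distinct
non-free orbits in the level $c'$, so there are at most two of them. By
Lemma~\ref{level}(a), we can take $T'$ to agree near each $C_p$ with the
model at $p$.

Now transport the action of $T'$ upward along the gradient lines, keeping
$\Phi$ invariant. As $T'$ preserves each $C_p$, this defines an action on
the band $|\Phi-c'|\le\eps$, except on the ascending discs $\{z=0\}$. The
function $|z|^\beta|w|^\alpha$ is constant along gradient lines. For small
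$\delta$, the set $\{|z|^\beta|w|^\alpha<\delta\}$ is a neighborhood of the
ascending disc in the band, and it meets $P$ in a thin tube around $C_p$.
The model preserves gradient lines and agrees with $T'$ on this tube, so it
agrees with the transported action on this neighborhood minus the disc.
Hence the action extends smoothly over the discs. Their boundaries are
cores in the level $c'+\eps$, and the induction continues.
\end{proof}

\begin{Lemma}\label{chains}
If $\dim H^2(M;\R)\le3$, or if all the fixed points are isolated, then the
hypothesis of Lemma~\ref{climb} holds.
\end{Lemma}

\begin{proof}
A \emph{chain} is a connected component of the set of non-extremal points
with non-trivial stabilizer. It meets each level in at most one orbit, so
it suffices to show that there are at most two chains. Going upward, a
chain passes through interior fixed points $p_1,\dots,p_r$, with weights
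$-k_{i-1}$ and $k_i$ at $p_i$, and a $\Z_{k_i}$-sphere joins $p_i$ to
$p_{i+1}$. Either $k_0=1$, or a $\Z_{k_0}$-sphere leads down to an isolated
minimum, in which case the chain \emph{reaches} the minimum. The same goes
for $k_r$ and the maximum. If $r=0$, the chain comes from a single sphere
and reaches both.

Suppose that there is a fixed surface. No chain reaches it, so every chain
contains an interior fixed point. By \eqref{betti} there are at most two of
these.

Suppose that the fixed points are isolated. Let $\mu$ be the product of the
two weights at the minimum, and $\nu$ the product at the maximum. For a
chain $\Gamma$, put $\sigma(\Gamma)=\sum_{i=1}^r1/(k_{i-1}k_i)$. The
localization formula \cite{AB}, applied to the class $1$, says that the
reciprocals of the products of the weights at the fixed points add up to
zero. That is,
\begin{equation}\label{localization}
\sum_\Gamma\sigma(\Gamma)=\frac1\mu+\frac1\nu .
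\end{equation}
We claim that
\begin{equation}\label{bound}
\sigma(\Gamma)\ge\frac1{k_0k_r}\qquad\text{if } r\ge1 .
\end{equation}
For $0<i<r$, the group $\Z_{k_i}$ acts by a single character on the normal
bundle of the sphere from $p_i$ to $p_{i+1}$, so $k_i$ divides
$k_{i-1}+k_{i+1}$. The numbers $n_i=k_0k_i\sum_{j=1}^i1/(k_{j-1}k_j)$
satisfy $n_0=0$, $n_1=1$, and $k_{i-1}n_i-k_in_{i-1}=k_0$. Hence
\[
n_{i+1}=\frac{k_{i-1}+k_{i+1}}{k_i}\,n_i-n_{i-1},
\]
and $n_r=k_0k_r\sigma(\Gamma)$ is a positive integer. This proves
\eqref{bound}.

Assume that there are at least three chains. At most two reach each
extremum, so some chain $\Gamma$ has $k_0=1$ and some chain $\Gamma'$ has
$k_r=1$. Let $k$ be the last number $k_r$ of $\Gamma$. By \eqref{bound},
$\sigma(\Gamma)\ge1/k\ge1/\nu$, and likewise $\sigma(\Gamma')\ge1/\mu$. If
we can choose $\Gamma\ne\Gamma'$, then \eqref{localization} forces $k=\nu$
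and forces a third chain to have $\sigma=0$. That chain has $r=0$, so it
reaches the maximum, and $\nu\ge2k$. This is a contradiction. If we
cannot, then $\sigma(\Gamma)\ge1$, while two other chains reach both
extrema. So $\mu,\nu\ge4$, again contradicting \eqref{localization}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extends}]
Lemmas \ref{chains} and \ref{climb} give an extension on $M$, and
Lemma~\ref{average} turns it into a toric action.
\end{proof}

We turn to two dimensional tori, for which we use Delzant's theorem
\cite{De}. The moment image of a closed toric four-manifold is a convex
polygon. Its vertices correspond to the fixed points, and the primitive
inward normals to any two adjacent edges form a basis of $\Z^2$. Every such
polygon occurs. Two toric manifolds are related by a symplectomorphism that
conjugates one torus to the other exactly when their polygons are
\emph{congruent}, that is, related by an element of $\AGL(2,\Z)$.

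For an integer $m\ge0$ and real numbers $b>0$ and $a>mb/2$, let $M(a,b,m)$
be the toric manifold of the trapezoid
\[
\Delta(a,b,m)=\{(x,y)\mid |y|\le b/2,\ \ 0\le x\le a+my\}.
\]
We do not require $a\ge b$. The standard actions identify $M(a,b,0)$ with
$(S^2\times S^2,\omega_{a,b})$, and $M(a,b,1)$ with $(\tCP,\tomega_{l,e})$
for $l=a+b/2$ and $e=a-b/2$.

\begin{Lemma}\label{flip}
The manifold $M(a,b,m)$ is symplectomorphic to $M(a,b,0)$ if $m$ is even,
and to $M(a,b,1)$ if $m$ is odd.
\end{Lemma}

\begin{proof}
Consider $T^*S^1\times S^2$, where the round sphere has area $b$. Let $x$
be the cotangent coordinate, and let $y\in[-b/2,b/2]$ be the height function
that generates the standard circle action on the sphere. Put
$j=\lfloor m/2\rfloor$ and $k=\lceil m/2\rceil$, and define
\[
R_+=\{-jy\le x\le a+ky\},\qquad R_-=\{jy\le x\le a+ky\}.
\]
The boundary components of $R_\pm$ are levels of the functions $x\pm jy$
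and $x-ky$, which generate free circle actions. Collapsing the orbits in the
boundary is a symplectic cut \cite{Le}. It yields a toric manifold with
moment map $(x,y)$, whose polygon is sheared onto $\Delta(a,b,k\pm j)$ by
$x\mapsto x\pm jy$. So the cut of $R_+$ is $M(a,b,m)$ and the cut of $R_-$
is $M(a,b,k-j)$, where $k-j\in\{0,1\}$ has the parity of $m$.

The condition $a>mb/2$ says precisely that $jb/2<a-kb/2$, so a level of $x$
separates the two boundary components; see Figure~\ref{fig:flip}. Choose a
smooth function $\chi(x)$ that is $1$ near $(-\infty,jb/2]$ and $0$ near
$[a-kb/2,\infty)$. Choose a Hamiltonian $F$ on $S^2$ whose time one map is
the half-turn about a horizontal axis; this half-turn sends $y$ to $-y$.
The time one map of the Hamiltonian $\chi(x)F$ preserves $x$. It is the
half-turn of the sphere near $\{x\le jb/2\}$ and the identity near
$\{x\ge a-kb/2\}$, and both regions contain all the levels of $x$ in
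between. So it takes $R_+$ onto $R_-$. Near the boundary it intertwines the
functions that define the cuts, so it descends to a symplectomorphism of
the cuts.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.7]
\draw (1,-1)--(2,-1)--(4,1)--(-1,1)--cycle;
\draw[dashed] (1.5,-1.4)--(1.5,1.4);
\node at (2.3,0.3) {$R_+$};
\draw[->] (4.6,0)--(5.8,0);
\begin{scope}[xshift=7cm]
\draw (-1,-1)--(2,-1)--(4,1)--(1,1)--cycle;
\draw[dashed] (1.5,-1.4)--(1.5,1.4);
\node at (2.3,0.3) {$R_-$};
\end{scope}
\end{tikzpicture}
\caption{The two polygons for $m=2$. The part to the left of the dashed
line is turned upside down.}
\label{fig:flip}
\end{figure}

\begin{proof}[Proof of Theorem \ref{max}]
Let $(M,\omega)$ be one of the manifolds in the theorem. It admits a toric
action, and Theorem~\ref{extends} applies to it, so its maximal tori are
exactly its two dimensional tori. By Delzant's theorem, their conjugacy
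classes under $\Symp(M,\omega)$ correspond to the congruence classes of
polygons whose toric manifolds are symplectomorphic to $(M,\omega)$.

Such a polygon has four vertices, since $M$ has Euler characteristic four.
After a congruence, its inward normals in counterclockwise order are
$(1,0)$, $(0,1)$, $(-1,m)$, $(n,-1)$, with $m,n\in\Z$. The determinant
$1-mn$ of the last two must be $1$. Exchanging the coordinates and
reflecting if necessary, we get $n=0$ and $m\ge0$. So the polygon is
congruent to some $\Delta(a',b',m)$. For given $a'$ and $b'$, different
values of $m$ give non-congruent polygons, because the lattice lengths of
the edges are $b'$, $b'$, and $a'\pm mb'/2$.

Lemma~\ref{flip} identifies $M(a',b',m)$ with one of the standard
manifolds, and these are told apart by their homology. The intersection
form is even for $S^2\times S^2$ and odd for $\tCP$. In $S^2\times S^2$,
the primitive classes of square zero are, up to sign, the two factors, so
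the unordered pair $\{a,b\}$ is a symplectic invariant. In $\tCP$, the
classes of squares $1$ and $-1$ are, up to sign, the line and the
exceptional divisor, so $l$ and $e$ are symplectic invariants.

Thus $M(a',b',m)$ is symplectomorphic to $(S^2\times S^2,\omega_{a,b})$
exactly when $m=2k$ and $\{a',b'\}=\{a,b\}$. We may take $(a',b')=(a,b)$:
for $k=0$ the two orders give congruent rectangles, and for $k>0$ we have
$a'>kb'\ge b'$. The trapezoid exists exactly when
\[
0\le k<a/b .
\]
Similarly, $M(a',b',m)$ is symplectomorphic to $(\tCP,\tomega_{l,e})$
exactly when $m=2k+1$, $b'=l-e$, and $a'=e+b'/2$. The trapezoid exists
exactly when
\[
0\le k<e/(l-e).
\]
This gives the stated numbers of classes under $\Symp(M,\omega)$.

Because $H^1(M;\R)=0$, the identity component of $\Symp(M,\omega)$ is
$\Ham(M,\omega)$. By \cite[Corollary~2.7]{AM}, the group $\Symp(M,\omega)$
is connected, except for $S^2\times S^2$ with $a=b$. In that case it has
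two components, one of which contains the exchange of the factors
\cite{Gr}. But then the only class is that of the standard torus, and the
exchange normalizes this torus. So in every case the classes under
$\Ham(M,\omega)$ are the same as those under $\Symp(M,\omega)$.
\end{proof}

\begin{Remark}
Lemmas \ref{average}--\ref{climb} make no assumption on $H^2(M;\R)$. They
reprove the sufficiency of the criterion in \cite[Proposition~5.21]{K1},
and together with Lemma~\ref{chains} they reprove \cite[Theorem~5.1]{K1}.
For toric extensions of complexity one actions in higher dimensions, see
\cite{Liu} and the references there.
\end{Remark}

\subsection*{Acknowledgement of sources}
Both theorems, and the enumeration of trapezoids in the last proof, are
Karshon's \cite{K2}. The principle behind Lemma~\ref{average}, that a
segment between symplectic forms with the same moment map and orientation
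is non-degenerate in complexity one, is found in work of Karshon and Tolman
\cite[\S3]{KT}. Niederkr\"uger and Pasquotto \cite{NP} average over an
auxiliary circle action and apply Moser's method in a local setting. The
study of circle actions level by level along the gradient flow goes back to
\cite{Mc1,Au,AH} and is central to \cite{K1}. For isolated fixed points,
Lemma~\ref{chains} originates with Audin \cite{Au} and Ahara and Hattori
\cite{AH}, and our use of \eqref{localization} is modeled on
\cite[\S5]{K1}. The statement of Lemma~\ref{flip} is well known. In
\cite{K2} it is derived from the uniqueness theorem by an argument credited
to Tolman, and \cite{PT} treats such symplectomorphisms by toric
degeneration. Regions between graphs, as in our proof, are familiar from
Hofer geometry \cite{LM}, and changing one half of a moment polygon is
familiar from almost toric geometry \cite{Sy}.

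\end{document}
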